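\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\rH{{\mathrm H}}
\def\Sect{\mathrm{Sect}}
\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}

\title[Homological stability and principal parts]
{Homological stability\\ and principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tanimoto and Tschinkel on
homological stability for spaces of sections with prescribed jets of
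projective bundles, conic bundles, and nonsplit quadric surface bundles
over complex curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a smooth connected projective complex curve $B$ of genus $g$, with
function field $F$, and a flat morphism
$$
\pi:\cX\to B
$$
from a smooth projective variety, with generic fiber $X$. An
{\em admissible $N$-jet} over $b\in B$ is the reduction modulo
$\mathfrak m_b^{N+1}$ of a local section of $\pi$. Given a finite set
$\Sigma$ of admissible jets over distinct points of $B$, and the class
$\alpha\in\rH_2(\cX,\bZ)$ of a section, we write
$$
\Sect(\cX/B,\alpha,\Sigma)
$$
for the quasi-projective scheme of sections of class $\alpha$ with these
jets. Weak approximation \cite{HT06} asks whether such sections exist.
Tanimoto and Tschinkel \cite{TT25} proposed to study the topology of the
spaces they form, as one adds to $\alpha$ the class $\beta$ of a very
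free rational curve in a smooth fiber. They introduced:

\medskip
\noindent
{\bf Condition (HS).} There is a linear function $\ell$ of positive
slope such that
$$
\rH_i(\Sect(\cX/B,\alpha+m\beta,\Sigma),\bZ)\cong
\rH_i(\Sect(\cX/B,\alpha+(m+1)\beta,\Sigma),\bZ)
$$
whenever $i\le \ell(m)$.

\medskip
Our purpose is to give a short proof of their main result.

\begin{theo}[{\cite[Theorem 1]{TT25}}]
\label{theo:main}
Suppose that $\pi$ is one of the following:
\begin{itemize}
\item the projectivization $\bP(\cE)$ of a vector bundle of rank at least $2$;
\item a smooth conic bundle;
\item a smooth nonsplit quadric surface bundle whose fibers have at worst
$\mathsf A_1$-singularities.
\end{itemize}
Then {\bf (HS)} holds for all $\alpha$, all $\beta$, and all nonempty $\Sigma$.
\end{theo}

The essential case is that of a $\bP^n$-bundle. In \cite{TT25}, algebraic
sections are compared with a semi-topological model, using the bar
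complexes and finite-dimensional approximations of Das and Tosteson
\cite{DT24}. Stability for continuous sections is then obtained by gluing
spheres.

Our argument stays within finite-dimensional complex manifolds. Let
$U\subset B$ be the complement of the points carrying the jets. After
choosing a hyperplane at infinity in $\bP(\cE)$, a section of degree $d$
becomes a meromorphic section of an affine bundle, with $d$ poles, all in
$U$. Taking principal parts embeds the space of sections in the space
$P_d(U,n)$ of all $\bC^n$-valued principal parts of degree $d$ on $U$.
The theorem follows from two observations:
\begin{itemize}
\item {\em The embedding is a homology isomorphism in a range.} Once the
polar divisor is fixed, it is the inclusion of a linear section in the
complement of a subspace arrangement, and Riemann--Roch puts this section
in sufficiently general position.
\item {\em The target does not depend on $\cE$.} Twisting $\cE$ by a line
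bundle of degree one leaves $\bP(\cE)$ unchanged and raises the degree of
every section by one. Hence the sections of degree $d$ and those of degree
$d+1$ both have the homology of $P_{d+1}(U,n)$, in a range.
\end{itemize}
No stabilization map has to be constructed. The stable range has slope
$2n-1$ in $d$, as in Segal's theorem on maps to $\bP^n$ \cite{Seg79}; the
slope in \cite{TT25} is $1$. We neither use nor reprove the results of
\cite{TT25} on continuous sections.

Several ingredients come from earlier work:
\begin{itemize}
\item The description of holomorphic maps by poles and principal parts
grew out of \cite{Seg79}. It was developed in \cite{Gra89},
\cite{BHMM94}, \cite{BHM99}, and, for curves of higher genus,
\cite{Hur96}.
\item Lemma~\ref{lemm:arr} is a homological variant of Hattori's theorem
on generic hyperplane arrangements \cite{Hat75}, and its proof is the
usual deletion--restriction argument.
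\item The encoding of jets by a subsheaf of $\cE^\vee$, and the reductions
of conic and quadric bundles to $\bP^1$-bundles, follow \cite{TT25}, which
builds on \cite{HT06} and \cite{HT12}. We include proofs.
\end{itemize}
The contribution of this note is the comparison over a fixed polar
divisor, combined with the twisting argument. For an arithmetic
application of these spaces of sections see \cite{Tan26}; for holomorphic
spheres in rationally connected varieties, after stabilization, see
\cite{Ber26}.

\section{Generalities}
\label{sect:gene}

\subsection*{Notation}
Varieties carry the classical topology, and (co)homology has integer
coefficients. If $\Sigma$ consists of $N_j$-jets over points $b_j$, we put
$$
Z:=\sum_j (N_j+1)b_j,\qquad \deg(\Sigma):=\deg(Z),\qquad U:=B\setminus Z,
$$
and view $\Sigma$ as a section of $\pi$ over the finite scheme $Z$.
Throughout, $\Sigma$ is nonempty and $n\ge 1$.

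\subsection*{Arrangements}

\begin{lemm}
\label{lemm:arr}
Let $G$ be a complex affine space, $A\subset G$ a nonempty affine
subspace, and $\phi_1,\dots,\phi_k:G\to\bC^n$ affine maps. Let $t\ge 0$
be an integer such that
$$
(\phi_j)_{j\in T}:A\to(\bC^n)^T
$$
is surjective for every $T\subset\{1,\dots,k\}$ with $|T|\le t$. Let
$P\subset G$ be the locus where no $\phi_j$ vanishes, and $S:=A\cap P$.
Then
$$
\rH_i(P,S)=0\quad\text{for } i<(2n-1)t.
$$
\end{lemm}

\begin{proof}
We use induction on $k$. If $k=0$, both $P$ and $S$ are contractible, and
if $t=0$ there is nothing to prove. Assume $k,t\ge 1$. Let $P'\subset G$
be the locus where none of $\phi_1,\dots,\phi_{k-1}$ vanishes, and put
$$
P'':=P'\cap\{\phi_k=0\},\qquad S':=A\cap P',\qquad S'':=A\cap P''.
$$
Then $(P,S)=(P'\setminus P'',S'\setminus S'')$. Since $\phi_k$ is a
submersion on both $G$ and $A$, the submanifold $P''\subset P'$ has real
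codimension $2n$ and is transverse to $S'$. The Thom isomorphism gives the
Gysin sequence of pairs
$$
\rH_{i+1-2n}(P'',S'')\to\rH_i(P,S)\to\rH_i(P',S').
$$
By induction, the group on the right vanishes for $i<(2n-1)t$. The
restrictions of $\phi_1,\dots,\phi_{k-1}$ to $\{\phi_k=0\}$ satisfy the
hypothesis with respect to $A\cap\{\phi_k=0\}$, with $t-1$ in place of
$t$. So the group on the left vanishes for $i+1-2n<(2n-1)(t-1)$, which is
the same range.
\end{proof}

\subsection*{From fibers to total spaces}
We use two standard facts about sheaf cohomology with compact supports;
see \cite[II.16, IV.6, V.9]{Bre97}.
\begin{itemize}
\item If $C$ is a closed subset of an oriented manifold $P$ of real
dimension $p$, then $\rH_i(P,P\setminus C)\cong\rH_c^{p-i}(C)$.
\item If $f:C\to Y$ is a continuous map from a locally compact Hausdorff
space to a manifold of real dimension $m$, there is a Leray spectral
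sequence
$$
\rH^a_c(Y,R^qf_!\bZ)\Rightarrow\rH_c^{a+q}(C).
$$
Its terms vanish for $a>m$, and the stalk of $R^qf_!\bZ$ at $y$ is
$\rH^q_c(f^{-1}(y))$.
\end{itemize}

\begin{lemm}
\label{lemm:fib}
Let $G\to Y$ be a complex vector bundle over a connected complex manifold,
$A\subset G$ an affine subbundle, $P\subset G$ an open subset, and
$S:=A\cap P$. If $\rH_i(P_y,S_y)=0$ for all $y\in Y$ and all $i<r$, then
$\rH_i(P,S)=0$ for all $i<r$.
\end{lemm}

\begin{proof}
Choose a Hermitian metric on $G$. Every vector in $G_y$ is uniquely a sum
$v+w$, with $v\in A_y$ and $w$ orthogonal to the direction of $A_y$. As
$P$ is open, a partition of unity gives a continuous function
$\epsilon:S\to(0,\infty)$ such that the open set
$$
N:=\{v+w \mid v\in S,\ |w|<\epsilon(v)\}
$$
lies in $P$. Shrinking $w$ is a fiberwise deformation retraction of $N$
onto $S$. Put $C:=P\setminus N$, and let $m$ and $p$ be the real
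dimensions of $Y$ and of the fibers of $G$. By duality,
$$
\rH_i(P_y,S_y)\cong\rH_c^{p-i}(C_y),\qquad
\rH_i(P,S)\cong\rH_c^{m+p-i}(C).
$$
The hypothesis thus says that $\rH^q_c(C_y)=0$ for all $y$ and all
$q>p-r$. The Leray spectral sequence of $C\to Y$ gives $\rH^q_c(C)=0$ for
$q>m+p-r$, which is the conclusion.
\end{proof}

\section{Projective bundles over curves and principal parts}
\label{sect:proj}

\subsection*{Spaces of principal parts}
Let $K$ be a holomorphic vector bundle of rank $n$ on $U$. The principal
parts of meromorphic sections of $K$ with poles bounded by an effective
divisor $D$ form the vector space
$$
G_D:=\rH^0(K(D)|_D).
$$
These are the fibers of a vector bundle $G_d(K)\to\Sym^d(U)$, namely the
direct image of $K(\cD)|_{\cD}$, where $\cD\subset U\times\Sym^d(U)$ is
the universal divisor. Let
$$
P_d(K)\subset G_d(K)
$$
be the set of principal parts with polar divisor exactly $D$, i.e., with
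nonzero value in $K(D)|_x$ at every point $x$ of $D$. It is open, because
$\cD\to\Sym^d(U)$ is proper. We put $P_d(U,n):=P_d(\cO_U^n)$.

Every holomorphic vector bundle on a noncompact Riemann surface is trivial
\cite[Theorem 30.4]{For81}. Since $Z$ is nonempty, this applies to $U$,
and there is a biholomorphism
\begin{equation}
\label{eqn:triv}
P_d(K)\cong P_d(U,n).
\end{equation}

\subsection*{The hyperplane at infinity}
Let $\cE$ be a vector bundle of rank $n+1$ on $B$, and $V:=\cE^\vee$. A
section of $\bP(\cE)\to B$ is a line subbundle $L\subset V$. Its
{\em degree}, with respect to $\cO_{\bP(\cE)}(1)$, is $d=-\deg(L)$. The
jets $\Sigma$ amount to a line subbundle $\Lambda\subset V|_Z$, and a
section has these jets if and only if $L|_Z=\Lambda$. We denote the space
of such sections of degree $d$ by
$$
\Sect(\cE,d,\Sigma).
$$

Assume for the rest of this section that $\cE$ is globally generated, and
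put
\begin{equation}
\label{eqn:c}
c=c(\cE,\Sigma):=\deg(\cE)+\deg(\Sigma)+2g-1\ \ge\ 2g.
\end{equation}
The global sections of $\cE$ vanishing at a given point have codimension
$n+1\ge 2$. So a general global section is a surjection
$$
\lambda:V\to\cO_B,
$$
and it is nonzero on each of the finitely many lines $\Lambda|_{b_j}$.
Fix such a $\lambda$, with kernel $V_0$; then
$V|_Z=\Lambda\oplus V_0|_Z$. Let $W\subset V$ be the sheaf of local
sections whose restriction to $Z$ lies in $\Lambda$. It agrees with $V$ on
$U$ and fits into an exact sequence of vector bundles
\begin{equation}
\label{eqn:seq}
0\to K\to W\stackrel{\lambda}{\longrightarrow}\cO_B\to 0,
\qquad K:=V_0(-Z).
\end{equation}

\begin{lemm}
\label{lemm:van}
We have $\rH^0(K)=0$, and $\rH^1(K\otimes M)=0$ for every line bundle $M$
of degree at least $c$.
\end{lemm}

\begin{proof}
As $\cE$ is globally generated, $V_0$ embeds in a trivial bundle. Hence
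$\rH^0(V_0(-Z))=0$, and all subsheaves of $V_0$ have degree $\le 0$. It
follows that every quotient of $V_0$ has degree at least
$\deg(V_0)=-\deg(\cE)$. By Serre duality, $\rH^1(K\otimes M)$ is dual to
$$
\Hom(V_0,\omega_B(Z)\otimes M^{-1}).
$$
This vanishes, since the line bundle $\omega_B(Z)\otimes M^{-1}$ has
degree at most $-\deg(\cE)-1$.
\end{proof}

\subsection*{Sections as principal parts}
Let $d>c$. For $D\in\Sym^d(U)$, put
$$
A_D:=\{s\in\rH^0(W(D))\mid\lambda(s)=1\},
$$
where $1$ is the canonical section of $\cO_B(D)$. The groups $\rH^1(K(D))$
and $\rH^1(\cO_B(D))$ vanish, and hence so does $\rH^1(W(D))$. By
cohomology and base change, the maps
$\lambda:\rH^0(W(D))\to\rH^0(\cO_B(D))$ form a surjection of vector
bundles over $\Sym^d(U)$. So the $A_D$ form an affine bundle
$A\to\Sym^d(U)$, whose fibers have direction $\rH^0(K(D))$.

The section $1$ of $\cO_B(D)$ vanishes on $D$. By \eqref{eqn:seq},
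restriction to $D$ therefore defines an affine map
$$
A_D\to\rH^0(K(D)|_D)=G_D,\qquad s\mapsto s|_D.
$$
Its linear part has kernel $\rH^0(K)=0$. We may thus regard $A$ as an
affine subbundle of $G_d(K)$.

\begin{prop}
\label{prop:ident}
For $d>c$, there is an isomorphism
$$
\Sect(\cE,d,\Sigma)\cong A\cap P_d(K).
$$
\end{prop}

\begin{proof}
Let $L\subset V$ be a line subbundle of degree $-d$ with $L|_Z=\Lambda$.
Then $L\subset W$, and $\lambda|_L$ does not vanish at any point of $Z$.
So $\lambda$ identifies $L$ with $\cO_B(-D)\subset\cO_B$, for a unique
$D\in\Sym^d(U)$. The inclusion $\cO_B(-D)\cong L\subset W$ is an element
$s\in A_D$. It is nonzero at the points of $D$, because $L$ is a subbundle
of $V$, and $V=W$ on $U$. Thus $s\in P_d(K)$.

Conversely, let $s\in A_D\cap P_d(K)$, and view it as a section of $V(D)$.
It is nonzero on $D$ by assumption, and nonzero off $D$ because
$\lambda(s)=1$. It therefore defines a line subbundle
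$L\cong\cO_B(-D)$ of $V$. Since $L\subset W$, the line subbundle $L|_Z$ of
$V|_Z$ is contained in $\Lambda$, hence equal to it.

The two constructions are mutually inverse, and they apply without change
to families, with $D$ a relative effective divisor.
\end{proof}

\section{Comparison of sections and principal parts}
\label{sect:comp}

\begin{theo}
\label{theo:comp}
Let $\cE$ be a globally generated vector bundle of rank $n+1\ge 2$, let
$c=c(\cE,\Sigma)$ be as in \eqref{eqn:c}, and let $d>c$. There is a closed
embedding
$$
\Sect(\cE,d,\Sigma)\hookrightarrow P_d(U,n)
$$
whose relative homology vanishes in degrees $i<(2n-1)(d-c)$. In
particular, it induces isomorphisms on $\rH_i$ for
$$
i\le(2n-1)(d-c)-2.
$$
\end{theo}

\begin{proof}
Put $P:=P_d(K)$ and $S:=A\cap P$. By Proposition~\ref{prop:ident} and
\eqref{eqn:triv}, it suffices to consider the pair $(P,S)$.

\medskip
\noindent
{\em Step 1.} Fix $D\in\Sym^d(U)$. The fiber $P_D\subset G_D$ is the locus
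where none of the evaluation maps
$$
\phi_x:G_D\to K(D)|_x\cong\bC^n,\qquad x\in\mathrm{Supp}(D),
$$
vanishes. Let $T\subset\mathrm{Supp}(D)$ consist of at most $d-c$ points,
and regard it as a reduced divisor. The linear part of
$(\phi_x)_{x\in T}$ on $A_D$ is the restriction map
$$
\rH^0(K(D))\to\bigoplus_{x\in T}K(D)|_x.
$$
This is surjective, since $\rH^1(K(D-T))=0$ by Lemma~\ref{lemm:van}. Now
Lemma~\ref{lemm:arr}, with $t=d-c$, gives
$$
\rH_i(P_D,S_D)=0\quad\text{for } i<(2n-1)(d-c).
$$

\medskip
\noindent
{\em Step 2.} This holds for every $D$, reduced or not, and $\Sym^d(U)$ is
a connected complex manifold. By Lemma~\ref{lemm:fib}, $\rH_i(P,S)=0$ in
the same range.
\end{proof}

\section{Homological stability}
\label{sect:stab}

\subsection*{Projective bundles over curves}
Fix a point $b\in B$. Twisting by a sufficiently positive line bundle, we
can present any projective bundle as $\bP(\cE)$, with both $\cE$ and
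$\cE(b)$ globally generated.

\begin{theo}
\label{theo:proj}
Let $\cE$ be such a bundle, of rank $n+1\ge 2$, and put
$$
\ell(d):=(2n-1)\bigl(d-c(\cE,\Sigma)-n\bigr)-2.
$$
Then, for all $i\le\ell(d)$,
$$
\rH_i(\Sect(\cE,d,\Sigma))\cong\rH_i(\Sect(\cE,d+1,\Sigma)).
$$
In the same range,
$\rH_i(\Sect(\cE,d,\Sigma))\cong\rH_i(\Sect(\cE,d,\Sigma'))$ for every set
of jets $\Sigma'$ over the same points as $\Sigma$, with
$\deg(\Sigma')\le\deg(\Sigma)$.
\end{theo}

\begin{proof}
We may assume that $\ell(d)\ge 0$, so that $d>c(\cE,\Sigma)+n$. The
identification $\bP(\cE)=\bP(\cE(b))$ gives
$$
\Sect(\cE,d,\Sigma)=\Sect(\cE(b),d+1,\Sigma),
$$
and $c(\cE(b),\Sigma)=c(\cE,\Sigma)+n+1$. Apply Theorem~\ref{theo:comp} in
degree $d+1$, once to $\cE(b)$ and once to $\cE$. For $i\le\ell(d)$ we
obtain
$$
\rH_i(\Sect(\cE,d,\Sigma))\cong\rH_i(P_{d+1}(U,n))\cong
\rH_i(\Sect(\cE,d+1,\Sigma)).
$$
For the last assertion, Theorem~\ref{theo:comp} identifies both groups
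with $\rH_i(P_d(U,n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} for projective bundles]
A class in $\rH_2(\bP(\cE))\cong\bZ^2$ is determined by its intersection
numbers with a fiber and with $\cO(1)$. Let $d_0$ and $k\ge 1$ be the
degrees of $\cO(1)$ on $\alpha$ and $\beta$. Then
$$
\Sect(\bP(\cE)/B,\alpha+m\beta,\Sigma)=\Sect(\cE,d_0+km,\Sigma).
$$
Applying Theorem~\ref{theo:proj} $k$ times gives {\bf (HS)}, with the
linear function $m\mapsto\ell(d_0+km)$.
\end{proof}

\begin{exam}
Take $B=\bP^1$, $\cE=\cO^2$, and $b=\infty$, and let $\Sigma$ be the
condition $f(\infty)=0$ on a rational function $f$. Such a function is the
sum of its principal parts, so $\Sect(\cE,d,\Sigma)=P_d(\bC,1)$. For a
suitable $\lambda$, the embedding in $P_{d+1}(\bC,1)$ attached to $\cE(b)$
is the continued fraction map $f\mapsto 1/(z+f)$.
\end{exam}

\subsection*{Conic bundles over curves}
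Here $\cX$ is a smooth surface, the general fiber is $\bP^1$, and each
singular fiber consists of two $(-1)$-curves $E_j$, $E_j'$ crossing at one
point.

\begin{proof}[Proof of Theorem~\ref{theo:main} for conic bundles]
Label the components so that $\alpha\cdot E_j=1$ and $\alpha\cdot E_j'=0$.
The class $\beta$ is orthogonal to both, so every section of class
$\alpha+m\beta$ meets $E_j$ and misses $E_j'$. If a jet of $\Sigma$ is
centered on some $E_j'$, then all the spaces in {\bf (HS)} are empty, and
the condition holds. Assume that this is not the case.

Contracting the $E_j$ gives a morphism to a $\bP^1$-bundle,
$$
\varphi:\cX\to\bP(\cE),
$$
which is the blowup of the points $x_j:=\varphi(E_j)$. Choose coordinates
$(z,w)$ centered at $x_j$, with $z$ a coordinate on $B$. Then $(z,w/z)$
are coordinates on $\cX$ along $E_j\setminus E_j'$. Hence the sections of
$\cX$ meeting $E_j$ correspond, also in families, to the sections of
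$\bP(\cE)$ through $x_j$. A jet condition transforms by
$$
w/z\equiv\rho(z) \pmod{z^{N+1}}
\quad\Longleftrightarrow\quad
w\equiv z\rho(z)\pmod{z^{N+2}}.
$$
Define a set $\Sigma'$ of jets on $\bP(\cE)$ as follows. Keep the jets of
$\Sigma$ in smooth fibers, transform those in singular fibers by this
rule, and add the $0$-jet $x_j$ for each singular fiber that carries no
jet of $\Sigma$. A class in $\rH_2(\cX)$ is determined by its image under
$\varphi_*$ and its intersection numbers with the $E_j$. Therefore
$$
\Sect(\cX/B,\alpha+m\beta,\Sigma)\cong
\Sect(\bP(\cE)/B,\varphi_*\alpha+m\varphi_*\beta,\Sigma'),
$$
and the case of projective bundles applies.
\end{proof}

\subsection*{Quadric surface bundles}
Here $\cX$ is a smooth threefold in a $\bP^3$-bundle over $B$. Its general
fiber is a smooth quadric, and its singular fibers are cones over smooth
conics. We recall from \cite[Section 3]{HT12} that the variety $\cY$ of
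lines in the fibers has Stein factorization
$$
\cY\to C\stackrel{\iota}{\longrightarrow}B,
$$
where $C$ is a smooth curve, $\iota$ is a double cover branched exactly
at the points with singular fibers, and $\cY\to C$ is a $\bP^1$-bundle.
The bundle $\pi$ is {\em nonsplit} when $C$ is connected. Write
$\cY=\bP(\cE)$, with $\cE$ a rank two bundle on $C$, twisted as in
Theorem~\ref{theo:proj}.

Let $\cX^\circ\subset\cX$ be the complement of the vertices of the
singular fibers. All sections and admissible jets lie in $\cX^\circ$,
since $\pi$ is a submersion along any local section. Let $\cR\to B$ be the
Weil restriction of $\cY$ along $\iota$, characterized by
\begin{equation}
\label{eqn:weil}
\Hom_B(T,\cR)=\Hom_C(T\times_BC,\cY)
\end{equation}
for $B$-schemes $T$. As $\iota$ is finite and flat, and $\cY\to C$ is
smooth and projective, $\cR$ exists and is smooth, separated, and of
finite type over $B$ \cite[Section 7.6]{BLR90}.

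\begin{lemm}
\label{lemm:weil}
There is an isomorphism $\cX^\circ\cong\cR$ over $B$.
\end{lemm}

\begin{proof}
In a smooth fiber, a point and a ruling determine a line. This defines a
rational map $\cX^\circ\times_BC\dashrightarrow\cY$. We show that it is a
morphism, and that the corresponding morphism $\cX^\circ\to\cR$ is
bijective. This suffices, since both varieties are smooth. Over a point of
$B$ with smooth fiber, the map to $\cR$ is the identification of a quadric
with the product of its two rulings.

Near a singular fiber, diagonalize the quadratic form over a small disc.
Three of its coefficients are units, and the fourth has a simple zero
because $\cX$ is smooth. So in suitable holomorphic coordinates, $\cX$ and
$C$ are given by
$$
x_0x_1=x_2^2-zx_3^2,\qquad z=u^2.
$$
On $\cX\times_BC$, the equation becomes $\det(M)=0$, where
$$
M=\begin{pmatrix} x_0& x_2+ux_3\\ x_2-ux_3& x_1\end{pmatrix}.
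$$
Over the $u$-disc, $\cY$ is trivialized by assigning to $y\in\bP^1$ the
line on which both rows of $M$ are multiples of $y$. Our rational map
sends $(x,u)$ to the row space of $M$. It is regular on
$\cX^\circ\times_BC$, as $M$ vanishes only at the vertex.

The fiber of $\cR$ over $z=0$ is $\bP^1(\bC[u]/(u^2))$. On the cone minus
its vertex, the map to this fiber is
\begin{align*}
[1:x_2^2:x_2:x_3]&\mapsto[1:x_2+ux_3],\\
[0:1:0:x_3]&\mapsto[-ux_3:1],
\end{align*}
which is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} for quadric surface bundles]
By Lemma~\ref{lemm:weil} and \eqref{eqn:weil}, sections $\sigma$ of $\pi$
correspond, also in families, to sections $\tau$ of $\cY\to C$. Taking
$T=Z$, we see that $\Sigma$ corresponds to a section $\Sigma_C$ of $\cY$
over $Z\times_BC$, i.e., to a nonempty set of admissible jets. Moreover,
$\sigma$ has jets $\Sigma$ if and only if $\tau$ has jets $\Sigma_C$.

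It remains to match homology classes with degrees. Since $\cY$ is
connected, all lines in the fibers of $\pi$ have the same class
$\gamma\in\rH_2(\cX)$, and $\omega_\pi^{-1}\cdot\gamma=2$. The class of
any curve in a fiber is a positive multiple of $\gamma$; in particular
$\beta=k\gamma$ with $k\ge 1$. We claim that for any two sections,
\begin{equation}
\label{eqn:class}
[\sigma']-[\sigma]=(\deg(\tau')-\deg(\tau))\,\gamma.
\end{equation}

Indeed, the generic points of $\tau$ and $\tau'$ lie in a common affine
line in the generic fiber of $\cY\to C$. Its Weil restriction is an open
subset $\mathbb A^2_F\subset X$. So $\sigma$ and $\sigma'$ are rationally
equivalent as points of $X$. On $\cX$, their difference is then rationally
equivalent to a cycle supported in fibers, whence
$[\sigma']-[\sigma]=e\gamma$ for some $e\in\bZ$. To find $e$, apply
\eqref{eqn:weil} to first-order deformations:
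$$
\sigma^*T_{\cX^\circ/B}\cong\iota_*\tau^*T_{\cY/C}.
$$
We have $\deg(\tau^*T_{\cY/C})=2\deg(\tau)-\deg(\cE)$. Comparing Euler
characteristics by Riemann--Roch, we see that
$\omega_\pi^{-1}\cdot[\sigma]-2\deg(\tau)$ does not depend on $\sigma$.
Hence $2e=2(\deg(\tau')-\deg(\tau))$, proving \eqref{eqn:class}.

Let $d_0$ be the degree of the section of $\cY$ attached to a section of
class $\alpha$. By \eqref{eqn:class},
$$
\Sect(\cX/B,\alpha+m\beta,\Sigma)\cong\Sect(\cE,d_0+km,\Sigma_C).
$$
Theorem~\ref{theo:proj}, applied $k$ times over the curve $C$, gives
{\bf (HS)}.
\end{proof}

\end{document}
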